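# One-Pion Charm Baryon Transitions from Superconvergence Sum Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive five sum rules that connect the P-wave, S-wave and D-wave pion couplings of heavy baryons with their Isgur-Wise functions at zero recoil. Four follow, in the heavy quark limit of QCD, from Lorentz invariance, analyticity, unitarity and asymptotic freedom. The fifth also uses the soft pion theorem. When saturated by the lowest $p$-wave level, they fix the S-wave and D-wave couplings without any wave function. The measured value $g_{\Sigma_c\Lambda_c\pi}=7.4$ GeV$^{-1}$ then gives $f_{\Lambda_{c1}\Sigma_c\pi}=0.46$ and $f_{\Lambda_{c1}^*\Sigma_c\pi}=10.1$ GeV$^{-2}$. The resulting rates are tested against present data.

---

The strong decays of the lowest charm baryons are now known in some detail. The $\Sigma_c$ and $\Sigma_c^*$ widths fix the P-wave pion coupling to a few percent [1]. Belle has measured the widths of $\Xi_c(2790)$ and $\Xi_c(2815)$ [2], has seen the D-wave decays $\Xi_c(2815)\to\Xi_c'\pi$ and $\Lambda_c(2625)\to\Sigma_c\pi$ [2,3], and has bounded the $\Lambda_c(2625)$ width [3]. BESIII has measured the branching fraction of $\Lambda_c(2625)\to\Lambda_c\pi^+\pi^-$ [4].

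Three couplings govern these decays: $g=g_{\Sigma_c\Lambda_c\pi}$, $f_S=f_{\Lambda_{c1}\Sigma_c\pi}$ and $f_D=f_{\Lambda_{c1}^*\Sigma_c\pi}$. Ivanov, Körner, Lyubovitskij and Rusetsky [5] calculated them in a relativistic three-quark model with Gaussian vertices and found $8.88$ GeV$^{-1}$, $0.52$ and $21.5$ GeV$^{-2}$. Other calculations use light-front wave functions [6], oscillator wave functions [7] with relativistic corrections [8], light-cone sum rules [9] or an assumed chiral partner structure [10]. In heavy hadron chiral perturbation theory (HHChPT) the three couplings are independent parameters [11]. Lattice QCD has determined $g$ [12].

The closest model-independent results are the Adler-Weisberger sum rules of Pirjol and Yan [13]. These are quadratic in the couplings. They bound $f_S$ and $f_D$ from above but do not determine them.

In this paper we obtain relations that are *linear* in the three couplings and, to our knowledge, new. We apply the method of superconvergence [14] to pion production by a small change of the heavy quark velocity. Uraltsev [15] used the same small velocity limit for sum rules among Isgur-Wise functions alone. Our assumptions are the usual ones of dispersive heavy quark physics:

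1. The heavy quark mass is infinite, isospin is exact, and the small width of the ground state sextet is neglected.
2. At fixed pion mass the production amplitude is analytic and polynomially bounded in the energy plane cut along the real axis, as in forward pion-nucleon scattering.
3. The smeared inclusive spectrum at high excitation energy is given by perturbative QCD.

The high energy decrease of the amplitude will be derived from these assumptions. The numerical results need one further approximation, which is introduced only after the exact relations have been obtained.

The heavy quark spin decouples, so we work with the states of the light degrees of freedom. Let $\Lambda$ be the $0^+$ ground state and $\Sigma_i$ the $1^+$ state with Cartesian polarization $i$, which lies higher by $\delta$. The $1^-$ states with the flavor of $\Lambda$ are labelled by $r$ and lie $E_r$ above $\Lambda$. The $0^-$ and $2^-$ states with the flavor of $\Sigma$ are labelled by $m$ and lie $E'_m$ above $\Sigma$. Sums over $r$ and $m$ include the continuum. A flavor factor common to all terms is dropped, so that everything applies also to the $\Xi_c$ family.

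Take $v=(1,\mathbf 0)$ and $v'=(1,\mathbf u)+O(u^2)$, and let $W_{\beta\alpha}=\langle\beta(v')|J|\alpha(v)\rangle$ with $J=\bar h_{v'}h_v$. At $\mathbf u=0$, $W$ is the unit matrix. Its first order term transforms as a polar vector. Hence, to this order,

$$
W_{\Lambda\Lambda}=1,\qquad W_{\Sigma_i\Sigma_k}=\delta_{ik},\qquad W_{\Sigma\Lambda}=0,\qquad W_{rk,\Lambda}=\sigma_r u_k . \tag{1}
$$

Here $\sigma_r\ge0$ is the $0^+\to1^-$ Isgur-Wise function at zero recoil, normalized as in [16]. For a pion of momentum $q=(\omega,\mathbf q)$ in the baryon rest frame, the on-shell vertices are

$$
\mathcal M(\Lambda\to\Sigma_i\pi)=g\,q_i,\qquad 
\mathcal M(r,k\to\Sigma_i\pi)=a_r\delta_{ik}+b_r\,q_iq_k . \tag{2}
$$

We study the amplitude

$$
T_i=\langle\Sigma_i(v')\,\pi(q)|J|\Lambda(v)\rangle
=A(\nu)\,u_i+B(\nu)\,q_i\,(\mathbf q\cdot\mathbf u)+O(u^2), \tag{3}
$$

where $\nu=\omega+\delta$ is the energy supplied by the current. The term of order $u^0$ vanishes by orthogonality, and parity excludes $(\mathbf q\times\mathbf u)_i$. Reducing the pion and inserting intermediate states $n$ of energy $\bar\Lambda_n$ gives the singularities

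$$
T_i\simeq\sum_n\frac{\mathcal M_{\Sigma_i n}(v')\,W_{n\Lambda}}{v'\!\cdot q+\bar\Lambda_\Sigma-\bar\Lambda_n}
-\sum_n\frac{W_{\Sigma_i n}\,\mathcal M_{n\Lambda}(v)}{v\cdot q+\bar\Lambda_n-\bar\Lambda_\Lambda}. \tag{4}
$$

The ground state terms, $n=\Lambda$ in the first sum and $n=\Sigma$ in the second, are the known pole graphs of HHChPT [17]. In the frame $v'$ the pion has energy $\omega-\mathbf q\cdot\mathbf u$ and momentum $\mathbf q-\omega\mathbf u$. The two terms therefore add up to

$$
g\left[\frac{q_i-\omega u_i}{\nu-\mathbf q\cdot\mathbf u}-\frac{q_i}{\nu}\right]
=g\left(\frac{\delta}{\nu}-1\right)u_i+\frac{g}{\nu^2}\,q_i(\mathbf q\cdot\mathbf u)+O(u^2). \tag{5}
$$

Lorentz invariance thus fixes the singular parts of $A$ and $B$ at $\nu=0$ in terms of $g$ and $\delta$.

For all other states $W$ is already of order $u$. The first sum then contains only the states $r$. The second contains only the states $m$, because a $1^-$ state cannot couple to $\Lambda\pi$. We write their residues, summed over polarizations, as $\alpha_mu_i+\beta_mq_i(\mathbf q\cdot\mathbf u)$. A $0^-$ state has $\beta_m=0$. A $2^-$ state has a traceless residue, so that $\alpha_m=-\frac13\beta_m[(E'_m+\delta)^2-m_\pi^2]$. Up to possible subtractions,

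$$
A(\nu)=\frac{g\delta}{\nu}+\sum_r\frac{\sigma_ra_r}{\nu-E_r}-\sum_m\frac{\alpha_m}{\nu+E'_m},\qquad
B(\nu)=\frac{g}{\nu^2}+\sum_r\frac{\sigma_rb_r}{\nu-E_r}-\sum_m\frac{\beta_m}{\nu+E'_m}. \tag{6}
$$

We now determine the high energy behavior. As in dispersive bounds on form factors [18], we bound one channel by the inclusive rate. At large $\nu$, the total probability that the current deposits energy $\nu$ is that of gluon dipole radiation, for any target [15,19]:

$$
\frac{dP}{d\nu}=\frac{8\alpha_s(\nu)}{9\pi}\,\frac{u^2}{\nu}\,\bigl[1+O(\alpha_s)\bigr]. \tag{7}
$$

Squaring (3) and integrating over the pion direction gives the probability of the single channel $\Sigma\pi$,

$$
\frac{dP_{\Sigma\pi}}{d\nu}=\frac{u^2|\mathbf q|}{4\pi^2}
\left(\Bigl|A+\tfrac13\mathbf q^2B\Bigr|^2+\tfrac29\,\mathbf q^4|B|^2\right). \tag{8}
$$

After smearing, this cannot exceed (7). For large negative $\nu$, crossing relates $A$ and $B$ to the production of $\Lambda\pi$ from a $\Sigma$ target, and the same bound holds up to a spin factor. The two edges of each cut correspond to in and out states, and both sets are complete. On both edges we therefore have

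$$
\frac1L\int_{L<|\nu|<2L}d\nu\,\Bigl(|\nu A|^2+|\nu^3B|^2\Bigr)\le C\,\alpha_s(L) \tag{9}
$$

for large $L$, with a constant $C$.

Let $F$ denote $\nu A$ or $\nu^3B$. By assumption 2 and Eq. (9), $F(\pm iy)$ is the Poisson integral of its boundary values, with kernel $y/[\pi(x^2+y^2)]$. Any fixed bounded interval contributes $O(1/y)$. By the Cauchy-Schwarz inequality, the octave $L<|x|<2L$ contributes at most a constant times $\sqrt{\alpha_s(L)}\,\min(L/y,\,y/L)$. Since $\alpha_s(L)\to0$, the sum over octaves tends to zero as $y\to\infty$. Hence

$$
\nu A(\nu)\to0,\qquad \nu^3B(\nu)\to0\qquad(\nu\to\pm i\infty). \tag{10}
$$

Equation (9) makes the sums in (6) converge, and Eq. (10) excludes subtraction polynomials. Taking in turn the limits of $\nu B$, $\nu^2B$, $\nu^3B$ and $\nu A$, we obtain

$$
\sum_r\sigma_rb_r-\sum_m\beta_m=0, \tag{11}
$$

$$
\sum_rE_r\,\sigma_rb_r+\sum_mE'_m\,\beta_m=-g, \tag{12}
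$$

$$
\sum_rE_r^2\,\sigma_rb_r-\sum_mE_m'^{\,2}\,\beta_m=0, \tag{13}
$$

$$
\sum_r\sigma_ra_r-\sum_m\alpha_m=-g\,\delta . \tag{14}
$$

The sums in (11) and (12) converge absolutely at high energy. In (13) and (14), a state of excitation energy $\epsilon$ is understood to carry the factor $y^2/(y^2+\epsilon^2)$ with $y\to\infty$, which results from averaging over $\nu=\pm iy$. None of these four sum rules uses chiral symmetry.

The fifth follows from Adler's soft pion theorem [20]. The light axial charge commutes with $J$. The only pole that could survive at $q\to0$ is emission from the final $\Sigma$, and it is multiplied by $W_{\Sigma\Lambda}=0$. Thus $A(\delta)$ vanishes in the chiral limit. Setting $\nu=\delta$ in (6) gives

$$
\sum_r\frac{\sigma_ra_r}{E_r-\delta}+\sum_m\frac{\alpha_m}{E'_m+\delta}=g-A(\delta),\qquad A(\delta)\to0\quad(m_\pi\to0). \tag{15}
$$

Equations (11)–(15) are our main result. In particular, Eq. (12) shows that a nonzero P-wave coupling forces D-wave pion emission from negative parity states.

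A solvable case provides a check of the signs and factors. Take two nonrelativistic light quarks of total mass $M$, bound harmonically to the heavy quark with frequency $E$. Their mutual interaction may depend arbitrarily on their separation, spins and flavors. Their center of mass $\mathbf R$, with momentum $\mathbf P$, separates exactly, as in Kohn's theorem [21], and $W=\exp(-iM\mathbf u\cdot\mathbf R)$.

With the usual axial quark-pion coupling [7], the part of the $\Lambda\to\Sigma$ vertex linear in $\mathbf R$ and $\mathbf P$ is $-g\,(iq_i\,\mathbf q\cdot\mathbf R+\omega P_i/M)$. Inserting

$$
\mathbf R=\frac{\mathbf c+\mathbf c^\dagger}{\sqrt{2ME}},\qquad \mathbf P=i\sqrt{\frac{ME}{2}}\,(\mathbf c^\dagger-\mathbf c),
$$

one finds a single level on each side, with $E_r=E'_m=E$ and

$$
\sigma b=\sum_m\beta_m=-\frac{g}{2E},\qquad \sigma a=\frac g2(E-\delta),\qquad \sum_m\alpha_m=\frac g2(E+\delta). \tag{16}
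$$

These values satisfy all five sum rules. The example also shows that a strong force between the light quarks does not by itself spoil saturation by the lowest level.

We return to QCD and isolate the lowest $1^-$ doublet, $(\Lambda_{c1},\Lambda_{c1}^*)$, dropping its index $r=1$. Its pion energy is $\omega=E-\delta$. Separating (2) into trace and traceless parts gives, in the normalization of [5,6],

$$
f_S=a+\tfrac13\,b\,\mathbf q^2,\qquad f_D=-b, \tag{17}
$$

where the sign of $f_D$ is a convention. Adding $E$ times (11) to (12), and $E+\delta$ times (15) to (14), we get

$$
2E\sigma b=-g\,(1+r_D),\qquad 2\sigma a=g\,\omega\,(1+r_S), \tag{18}
$$

with

$$
g\,r_D=\sum_{r>1}(E_r+E)\,\sigma_rb_r+\sum_m(E'_m-E)\,\beta_m,
$$

$$
gE\,r_S=\sum_m\frac{E'_m-E}{E'_m+\delta}\,\alpha_m-\sum_{r>1}\frac{E_r+E}{E_r-\delta}\,\sigma_ra_r-(E+\delta)A(\delta).
$$

The weights have been chosen so that the poorly known $p$-wave sextet states drop out when $E'_m=E$.

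The factor $\sigma$ is constrained by Voloshin's sum rule $\bar\Lambda=2\sum_rE_r\sigma_r^2$ [22,16]. Here $\bar\Lambda=M_{\Lambda_Q}-m_Q$, and both sides are defined with a cutoff on the excitation energy. Every term is positive, so $2E\sigma^2=\bar\Lambda(1-r_V)$ with $r_V\ge0$. Then

$$
f_D=\frac{g\,(1+r_D)}{\sqrt{2E\bar\Lambda(1-r_V)}},\qquad
f_S=\frac{g\left[E\omega\,(1+r_S)-\frac13\mathbf q^2(1+r_D)\right]}{\sqrt{2E\bar\Lambda(1-r_V)}}. \tag{19}
$$

No state has been neglected so far. We now make the *one-level approximation* $r_D=r_S=r_V=0$, which gives

$$
\boxed{\;f_D=\frac{g}{\sqrt{2E\bar\Lambda}},\qquad f_S=f_D\left(E\omega-\tfrac13\mathbf q^2\right).\;} \tag{20}
$$

As Eq. (16) shows, oscillator quark models [7] have this structure at leading order, with a constituent mass in place of $\bar\Lambda$. Equation (19) shows that it requires neither slow quarks nor a valence picture, and it identifies the corrections.

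We have no rigorous bound on these corrections, but part of them can be checked. With one $2^-$ level, Eqs. (11)–(13) require $E'=E$. If $\Sigma_c(2800)$ and $\Sigma_b(6097)$ are this level, the spin-averaged masses [1] give $E'=0.30$ GeV against $E=0.33$ GeV for charm, and $0.27$ GeV against $0.30$ GeV for bottom. The mismatch for charm amounts to $r_D=(E-E')/(E+E')=0.04$. These assignments are not established, and LHCb now finds two overlapping $\Sigma_c$ states in this region [23]. Moving the $0^-$ level by $\pm0.1$ GeV gives $|r_S|<0.1$.

The rates follow from the couplings through [5]

$$
\Gamma_P=g^2I^2\frac{|\mathbf q|^3}{6\pi}\frac{M_f}{M_i},\qquad
\Gamma_S=f_S^2I^2\frac{|\mathbf q|}{2\pi}\frac{M_f}{M_i},\qquad
\Gamma_D=f_D^2I^2\frac{|\mathbf q|^5}{18\pi}\frac{M_f}{M_i}. \tag{21}
$$

The last formula holds for each of the two D-wave modes of the $3/2^-$ state. One has $I^2=1$ for nonstrange baryons, and $I^2=1/2$ or $1/4$ for $\Xi_c$ transitions with a charged or neutral pion. As in HHChPT, we evaluate $\omega$ and $\mathbf q$ with the physical masses of each channel.

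Our input is collected in TABLE I. The values of $g$ come from the $\Sigma_c^{(*)}$ and $\Xi_c^*$ widths, and $E$ and $\delta$ from spin-averaged masses [1]. We take $\bar\Lambda=0.81$ GeV for $\Lambda_c$ [24] and add the $\Xi_c$–$\Lambda_c$ mass difference for the strange sector. A change of $\pm0.15$ GeV in $\bar\Lambda$, which allows for its scheme dependence, moves the couplings by about 10%. No decay rate of a $p$-wave baryon enters.

The couplings are listed in TABLE II and the rates in TABLE III. The cleanest test is the ratio

$$
R=\frac{\mathcal B(\Xi_c(2815)^+\to\Xi_c'^0\pi^+)}{\mathcal B(\Xi_c(2815)^+\to\Xi_c^{*0}\pi^+)\;\mathcal B(\Xi_c^{*0}\to\Xi_c^+\pi^-)},
$$

from which $g$, $\bar\Lambda$ and $r_V$ cancel. The D-wave pion has $|\mathbf q|=184$ MeV, and the S-wave pion has $|\mathbf q|=95$ MeV and $\omega=169$ MeV. Equation (21) gives $0.66$ for the last branching fraction. From masses alone we then obtain $R=12\%$, and $14\%$ for the neutral state. Belle's rough estimates are $11\%$ and $10\%$, based on yields with errors of 20% and 33% [2]. The couplings of [5] give $140\%$. Our total width of $\Xi_c(2815)^+$ is $2.6$ MeV, against the measured $2.43\pm0.26$ MeV.

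For $\Lambda_c(2625)$, Belle finds $\Gamma<0.52$ MeV and a $\Sigma_c^0\pi^+$ share of $5.2\%$ in the $\Lambda_c\pi^+\pi^-$ mode [3]. That mode has a branching fraction of $(51\pm7)\%$ [4]. The central values imply $f_D\lesssim9$ GeV$^{-2}$. The result of [5] exceeds this limit by a factor of 2.4 and ours by 13%, so we expect the total width to lie close to the present bound. The small $\Sigma_c\pi$ share also calls for a sizeable direct two-pion amplitude [25], on which our sum rules say nothing.

The $1/2^-$ states are described less well. Our amplitudes for $\Xi_c(2790)$ and $\Lambda_c(2595)$ are 25–30% too small, and for the latter the value of [5] is closer to the data. Within Eq. (20), the two measured $\Xi_c$ widths require normalizations that differ by about 35%, although the states belong to one doublet. This is the expected size of spin symmetry breaking, $\bar\Lambda/2m_c\approx0.3$. We therefore regard 30% in amplitude as the practical accuracy of Eq. (20) for charm.

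It is useful to restate the result in the language of the chiral Lagrangian [11,13]. There $g=\sqrt3\,g_2/f_\pi$, $f_S=h_2\,\omega/f_\pi$ and $f_D=2h_8/f_\pi$, with $f_\pi=132$ MeV. Near threshold, Eq. (20) becomes

$$
|h_2|=|g_2|\sqrt{\frac{3E}{2\bar\Lambda}}=0.44,\qquad |h_8|=\frac{|h_2|}{2E}=0.67\ \text{GeV}^{-1}. \tag{22}
$$

Two constants that heavy quark and chiral symmetry leave free are thus expressed through the third. The relations come from the high energy condition (10), which the effective Lagrangian does not contain.

To summarize, the pion couplings of heavy baryons obey the five linear sum rules (11)–(15), independently of any quark model. Their one-level solution replaces the wave function overlaps of earlier calculations by the closed formulas (20). It lowers the D-wave couplings of [5] by more than a factor of two and reproduces the observed ratio of D-wave to S-wave decay without a free parameter. The remainders in (19) and the $1/m_Q$ corrections are still to be calculated. A static lattice determination of $\sigma$, $f_S$ and $f_D$ would measure $r_S$ and $r_D$ directly.

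**References**

[1] S. Navas et al. (Particle Data Group), Phys. Rev. D 110, 030001 (2024).
[2] J. Yelton et al. (Belle), Phys. Rev. D 94, 052011 (2016).
[3] D. Wang et al. (Belle), arXiv:2212.04062.
[4] M. Ablikim et al. (BESIII), arXiv:2401.09225.
[5] M. A. Ivanov, J. G. Körner, V. E. Lyubovitskij and A. G. Rusetsky, Phys. Lett. B 442, 435 (1998).
[6] S. Tawfiq, P. J. O'Donnell and J. G. Körner, Phys. Rev. D 58, 054010 (1998).
[7] X.-H. Zhong and Q. Zhao, Phys. Rev. D 77, 074008 (2008); H. Nagahiro et al., Phys. Rev. D 95, 014023 (2017).
[8] A. J. Arifi, D. Suenaga and A. Hosaka, Phys. Rev. D 103, 094003 (2021).
[9] H.-X. Chen et al., Phys. Rev. D 95, 094008 (2017).
[10] Y. Kawakami and M. Harada, Phys. Rev. D 97, 114024 (2018).
[11] H.-Y. Cheng and C.-K. Chua, Phys. Rev. D 92, 074014 (2015).
[12] W. Detmold, C.-J. D. Lin and S. Meinel, Phys. Rev. Lett. 108, 172003 (2012).
[13] D. Pirjol and T.-M. Yan, Phys. Rev. D 56, 5483 (1997). For mesons see C.-K. Chow and D. Pirjol, hep-ph/9512242.
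[14] V. de Alfaro, S. Fubini, G. Furlan and C. Rossetti, Phys. Lett. 21, 576 (1966). For superconvergence from asymptotic freedom see R. Oehme and W. Zimmermann, Phys. Rev. D 21, 471 (1980).
[15] N. Uraltsev, Phys. Lett. B 501, 86 (2001); hep-ph/0010328.
[16] A. K. Leibovich and I. W. Stewart, Phys. Rev. D 57, 5620 (1998).
[17] P. Cho, Nucl. Phys. B 396, 183 (1993); see also hep-ph/9909327.
[18] C. G. Boyd, B. Grinstein and R. F. Lebed, Phys. Rev. Lett. 74, 4603 (1995).
[19] A. Czarnecki, K. Melnikov and N. Uraltsev, Phys. Rev. Lett. 80, 3189 (1998).
[20] S. L. Adler, Phys. Rev. 139, B1638 (1965).
[21] W. Kohn, Phys. Rev. 123, 1242 (1961).
[22] M. B. Voloshin, Phys. Rev. D 46, 3062 (1992).
[23] R. Aaij et al. (LHCb), arXiv:2607.10595.
[24] F. U. Bernlochner, Z. Ligeti, D. J. Robinson and W. L. Sutcliffe, Phys. Rev. Lett. 121, 202001 (2018).
[25] A. J. Arifi, H. Nagahiro and A. Hosaka, Phys. Rev. D 98, 114007 (2018); see also arXiv:2407.10063.

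**TABLE I.** Input, and the one-level value $\sigma=\sqrt{\bar\Lambda/2E}$.

| Family | $g$ (GeV$^{-1}$) | $\delta$ (GeV) | $E$ (GeV) | $\bar\Lambda$ (GeV) | $\sigma$ |
|---|---|---|---|---|---|
| $\Lambda_c,\ \Sigma_c$ | 7.4 | 0.210 | 0.330 | 0.81 | 1.11 |
| $\Xi_c,\ \Xi_c'$ | 7.1 | 0.154 | 0.341 | 0.99 | 1.20 |

**TABLE II.** S-wave and D-wave couplings. The HHChPT column uses flavor SU(3), the value $h_2=0.63$ fitted to $\Lambda_c(2595)$, and $h_8=0.85$ GeV$^{-1}$ from $\Sigma_c(2800)$ and a quark model relation [11].

| Coupling | Eq. (20) | Ref. [5] | HHChPT |
|---|---|---|---|
| $f_{\Lambda_{c1}\Sigma_c\pi}$ | 0.46 | 0.52 | $0.66\pm0.07$ (fit) |
| $f_{\Xi_{c1}^*\Xi_c^*\pi}$ | 0.47 | 0.32 | 0.80 |
| $f_{\Lambda_{c1}^*\Sigma_c\pi}$ (GeV$^{-2}$) | 10.1 | 21.5 | 12.9 |
| $f_{\Xi_{c1}^*\Xi_c'\pi}$ (GeV$^{-2}$) | 8.6 | 20 | 12.9 |

**TABLE III.** Rates. The first three columns of numbers follow from the couplings of TABLE II and Eq. (21), with spin symmetry and present masses. The first entry for Ref. [8] is one third of its rate summed over charges.

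| Quantity | Eq. (20) | Ref. [5] | HHChPT | Ref. [8] | Experiment [2–4] |
|---|---|---|---|---|---|
| $\Gamma(\Lambda_c(2625)\to\Sigma_c^0\pi^+)$ (keV) | 18 | 80 | 29 | 3–20 | $\lesssim14$ |
| $\Gamma(\Xi_c(2790)^+)$ (MeV) | 5.1 | 1.8 | 17 | 4.3–11.7 | $8.9\pm1.0$ |
| $\Gamma(\Xi_c(2815)^+)$ (MeV) | 2.6 | 2.2 | 7.6 | 1.3–3.0 | $2.43\pm0.26$ |
| $R$ (%) | 12 | 140 | 9 | – | $\approx11$ |
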